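\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec,hyperref}
\titleformat{\section}{\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalfont\bfseries}{\thesubsection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ab}{\mathbb A}
\newcommand{\XX}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\codim}{\operatorname{codim}}

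\title{\bf Degenerating Euler Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Borovik and Briand for the limit of a higher associated hypersurface under a Gr\"obner degeneration. Such a hypersurface is the divisor along which a weighted Euler characteristic of linear sections jumps. Counting the roots of a Weierstrass polynomial shows that these jump divisors commute with specialization, and the formula follows. We use neither the theorem of Brian\c con--Maisonobe--Merle nor Sabbah's specialization theorem, and we do not pass to a Segre embedding. The components and multiplicities of the limiting conormal cycle are obtained as a corollary.
\end{abstract}

\section{Introduction}

A linear section of a smooth projective variety changes its Euler characteristic when it acquires a node. Discriminants can therefore be detected by Euler characteristics. The same is true of their limits, multiplicities included.

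\begin{example}\label{ex:conic}
The conics $X_t=\{y_0y_1=ty_2^2\}$ degenerate to two lines through $o=[0:0:1]$. The dual conics $\{z_2^2=4tz_0z_1\}$ degenerate to the line $o^\vee$, counted twice. For $t\ne0$, the function $L\mapsto\chi(L\cap X_t)$ has general value $2$ and drops by $1$ along the dual conic.

Now weight each point of $X_0$ by the Euler characteristic of the part of $X_t$ near it. This part is an annulus at $o$ and a disc elsewhere, so the weights are $0$ and $1$. The weighted count of $L\cap X_0$ has general value $2$, and it drops by $2$ along $o^\vee$. The size of the drop is the multiplicity of the limit. \hfill$\diamond$
\end{example}

Borovik and Briand \cite[Theorem~5.2]{BB} determined the limit of every higher associated hypersurface of a projective variety under a Gr\"obner degeneration. It is a sum of associated hypersurfaces of Whitney strata, with coefficients given by a triangular linear system. Their proof starts from the limit of the conormal varieties. They locate its components by the theorem of Brian\c con--Maisonobe--Merle \cite{BMM} that Whitney stratifications satisfy Thom's $a_\pi$-condition. They take its multiplicities from Sabbah's specialization theorem \cite{Sab}, for which see also \cite{MS,FKT}. Finally, they move the result to Grassmannians by the Cayley trick, applied to a family of Segre products.

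Our aim is to prove their theorem by the reasoning of Example~\ref{ex:conic}. We pass to the Grassmannian first and take the limit afterwards. Then the only objects that degenerate are divisors in a smooth variety, and no limit of tangent spaces as $t\to0$ has to be controlled. Write $R$ for the Radon transform of constructible functions, $\psi$ for their specialization, and $\Delta$ for the divisor along which a function jumps. With $\Eu_\XX$ the Euler obstruction of the total space, the proof is the computation
\[
\lim_{t\to0}\Delta(R\Eu_{X_t})=\Delta(\psi R\Eu_\XX)=\Delta(R\,\psi\Eu_\XX).
\]
Up to sign, the left side is the limit we want. The right side becomes the formula of \cite{BB} when $\psi\Eu_\XX$ is expanded in Euler obstructions of strata closures.

The ingredients have a history. The operator $\psi$ is due to Verdier \cite{Ver}, and $\Delta$ is, up to sign, Esterov's Euler discriminant \cite{Est,Est2}. Radon transforms of Euler obstructions were computed by Ernstr\"om \cite{Ern} for hyperplanes and studied on Grassmannians by Matsui and Takeuchi \cite{MT}. Proposition~\ref{prop:radon} is the codimension one part of that theory. We prove it with a Lefschetz pencil, in the manner of \cite{STV}. Radon transforms are also used to study characteristic cycles of \'etale sheaves, in \cite{Sai} and, for families, in \cite{HY}. Our contribution is to combine these ideas so that Proposition~\ref{prop:limit} takes the place of the specialization theory of conormal cycles.

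\subsection*{Outline}
Section~\ref{sec:prelim} states the standard facts we use. Section~\ref{sec:euler} proves two properties of Euler discriminants. Section~\ref{sec:main} derives from them the main result, Theorem~\ref{thm:main}, and then its conormal version, Corollary~\ref{cor:conormal}. No result of \cite{BB} is used.

\subsection*{Conventions and Notations}
Varieties are complex and reduced. Stratifications are finite and algebraic, and disconnected strata are split into their components. For a scheme $Z$, the cycle $[Z]$ carries the geometric multiplicities. For a family over $\Ab^1$, the subscript $0$ denotes the scheme-theoretic special fiber. We put $\Gr(\ell,\PP^n)=G$ once $\ell\in\{0,\dots,n-1\}$ is fixed.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Gr\"obner Degenerations}
For $\omega\in\mathbb Z^{n+1}$ and $t\in\CC^\times$, let $g_t=\operatorname{diag}(t^{\omega_0},\dots,t^{\omega_n})$. The \emph{Gr\"obner degeneration} of a variety $X\subset\PP^n$ with weight $\omega$ is the closure
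\[
\XX=\overline{\{(g_tx,t)\mid x\in X,\ t\in\CC^\times\}}\subset\PP^n\times\Ab^1 .
\]
The projection $\pi\colon\XX\to\Ab^1$ is flat, and $X_0$ is defined by the initial ideal \cite[Theorem~15.17]{Eis}. The same definition applies in a product of projective spaces.

\subsection*{Higher Associated Hypersurfaces}
Let $V\subsetneq\PP^n$ be irreducible. Its conormal variety $\NN_V$ is the closure of the set of pairs $(x,H)$, where $x\in V^{\rm sm}$ and $H$ is a hyperplane containing the embedded tangent space $T_xV$. It is irreducible of dimension $n-1$. Put
\[
j=\ell+1-\codim V .
\]
For $j\ge0$, the \emph{higher associated variety} $\ZZ_j(V)\subset G$ is the closure of the set of all $L$ such that $\dim(L\cap T_xV)\ge j$ for some $x\in L\cap V^{\rm sm}$. It is a hypersurface exactly when
\begin{equation}\label{eq:range}
0\le j\le\dim V-\codim V^\vee+1 ,
\end{equation}
see \cite[Corollary~6]{Koh}. We need \eqref{eq:range} only to write the index set in Theorem~\ref{thm:main}. The Chow hypersurface $\ZZ_0(V)$ determines $V$ \cite[Chapter~3]{GKZ}.

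Consider the variety of flags $x\in L\subset H$ with $L\in G$, and its projections $\rho(x,L,H)=(x,H)$ and $q(x,L,H)=L$. The map $\rho$ is a Grassmann bundle of relative dimension $\ell(n-1-\ell)$. Hence $\FF_V=\rho^{-1}(\NN_V)$ is irreducible of dimension $\dim G-1$, and
\[
\As_\ell(V)=q_*[\FF_V]=q_*\rho^*[\NN_V]
\]
is a divisor on $G$. We identify it by the rank one argument of \cite[Chapter~4, Section~3]{GKZ}.

\begin{lemma}\label{lem:flags}
We have $\As_\ell(V)=[\ZZ_j(V)]$ if \eqref{eq:range} holds, and $\As_\ell(V)=0$ otherwise.
\end{lemma}

\begin{proof}
If $j<0$, the spaces meeting $V$ have codimension at least two in $G$. If $j\ge0$, then $\dim(L\cap T_xV)\ge j$ means that $L$ and $T_xV$ lie in a common hyperplane, so $q(\FF_V)=\ZZ_j(V)$. It remains to see that $q|_{\FF_V}$ has degree one when this image is a hypersurface.

Let $(x,L,H)\in\FF_V$ lie over a general $L\in\ZZ_j(V)$. Then $x\in V^{\rm sm}$, and $dq$ maps onto $T_L\ZZ_j(V)$. Write $\hat L\subset\CC^{n+1}$ for the cone over $L$, choose a vector $\hat x$ over $x$, and let $z$ be an equation of $H$. Along a curve in $\FF_V$, the velocity $\phi\in\operatorname{Hom}(\hat L,\CC^{n+1}/\hat L)$ of $L$ sends $\hat x$ to the class of the velocity of $\hat x$. The latter is tangent to the cone over $V$, so $z(\phi(\hat x))=0$. Thus the hyperplane $T_L\ZZ_j(V)$ is cut out by the rank one tensor $\hat x\otimes z$. It therefore determines $x$ and $H$.
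\end{proof}

\subsection*{Constructible Functions}
A \emph{constructible function} $\alpha$ on a variety $M$ is an integer combination of indicator functions $\one_Z$ of closed subvarieties. The weighted Euler characteristic is defined by $\chi(Y,\one_Z)=\chi(Y\cap Z)$ and additivity. A proper morphism $h$ has the pushforward $h_*\alpha(y)=\chi(h^{-1}(y),\alpha)$.

For a regular function $f$ on $M$ and a point $x\in f^{-1}(0)$, let $F_x=B_\delta(x)\cap f^{-1}(t)$ with $0<|t|\ll\delta\ll1$ be the Milnor fiber. The \emph{specialization} of $\alpha$ is
\[
\psi_f\alpha(x)=\chi(F_x,\alpha).
\]
It is constructible and depends only on the restriction of $\alpha$ to $\{f\neq0\}$. We write $\psi$ when $f$ is the parameter $t$ of a family. We use two basic properties of nearby cycles, see \cite{Ver} and \cite[Section~4.2]{Dim}.
\begin{enumerate}
\item[(S1)] The number $\psi_f\one_Z(x)$ is the Euler characteristic of the graded vector space
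\[
\varinjlim_{\Omega}H^*\bigl(\{(y,\tau)\in(Z\cap\Omega)\times\CC\mid f(y)=e^\tau\};\,\mathbb Q\bigr),
\]
where $\Omega$ runs through the Euclidean neighborhoods of $x$.
\item[(S2)] Specialization commutes with proper pushforward and with smooth pullback.
\end{enumerate}

The \emph{Radon transform} of a constructible function $\alpha$ on $\PP^n$ is the function $R\alpha(L)=\chi(L,\alpha)$ on $G$. On $\PP^n\times\Ab^1$ we apply $R$ for each $t$ separately. It is a smooth pullback to the incidence variety $\{x\in L\}$ followed by a proper pushforward. So (S2) gives
\begin{equation}\label{eq:commute}
\psi R=R\psi .
\end{equation}

\subsection*{Whitney Stratifications and Euler Obstructions}
Let $W$ be a Whitney stratified variety of pure dimension $j$, and let $x$ lie in the stratum $S$. Let $f$ be the restriction of an ambient holomorphic function near $x$, with $f(x)=0$. We call $x$ a \emph{stratified Morse point} of $f$ if two conditions hold. First, $f|_S$ has a nondegenerate critical point at $x$, which is automatic if $\dim S=0$. Second, $df_x$ vanishes on no limit of tangent spaces of another stratum.

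We use Thom's isotopy lemma \cite[Part~I, Chapter~1]{GM} and two standard properties of the local Euler obstruction $\Eu_W$ of \cite{Mac}.
\begin{enumerate}
\item[(T)] A neighborhood of $x$ is homeomorphic to a product $U\times N$, where $U$ is a ball in $S$, so that each stratum is the product of $U$ with a subset of $N$. If $f|_S$ is a submersion at $x$, then $f$ is a trivial stratified fibration near $x$. In that case $\psi_f\alpha(x)=\alpha(x)$ for every $\alpha$ that is constant on strata.
\item[(E1)] The function $\Eu_W$ equals $1$ on $W^{\rm sm}$ and is constant on strata. It is a local analytic invariant. Its values are unchanged by taking a product with a manifold, and by intersecting with a manifold transverse to the strata \cite{Mac,BS,PP}.
\item[(E2)] At a stratified Morse point of $f$,
\[
\Eu_W(x)-\psi_f\Eu_W(x)=\begin{cases}(-1)^j&\text{if }\dim S=j,\\ 0&\text{if }\dim S<j.\end{cases}
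\]
\end{enumerate}
For (E2), see \cite[Theorem~3.1 and Proposition~2.4]{BMPS} together with \cite[Lemma~4.1]{STV}. Its first case is the Euler characteristic of the Milnor fiber of a node. Its second case, on a normal slice, is the hyperplane formula \cite{BLS}, which can serve as the recursive definition of $\Eu_W$. We apply (E2) only to a general pencil on a fixed variety, and never to $\pi$. We extend Euler obstructions by zero to the ambient space.

\section{Specializing Euler Discriminants}\label{sec:euler}

\begin{definition}
Let $M$ be smooth and irreducible. A constructible function on $M$ can be written uniquely as
\[
\alpha=c+\sum_D n_D\one_D+\gamma ,
\]
where $c$ is constant, the $D$ are prime divisors, and $\gamma$ is supported in codimension at least two. The \emph{Euler discriminant} of $\alpha$ is the divisor $\Delta(\alpha)=\sum_Dn_D[D]$.
\end{definition}

Thus $n_D$ is the general value of $\alpha$ on $D$ minus its general value on $M$. The next proposition is the only place where a multiplicity in a limit is computed.

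\begin{proposition}\label{prop:limit}
Let $\beta$ be a constructible function on $M\times\CC^\times$ with $\Delta(\beta)=\sum_Zn_Z[Z]$. Taking closures in $M\times\Ab^1$, we have
\[
\Delta(\psi\beta)=\sum_Zn_Z\,[(\overline Z)_0].
\]
\end{proposition}

\begin{proof}
Constants specialize to constants. If a subvariety of $M\times\CC^\times$ has codimension at least two, then its closure meets $M\times\{0\}$ in codimension at least two in $M$. So we may assume that $\beta=\one_Z$ for a prime divisor $Z$. Then $\psi\beta$ is supported on $(\overline Z)_0$. We must show that its general value on a component $D$ of multiplicity $m$ is $m$.

Near a general point of $D$, choose coordinates $(u,v)$ on $M$ with $D=\{u=0\}$. By Weierstrass preparation, $\overline Z$ is defined by a monic polynomial $P(u,v,t)$ of degree $m$ in $u$, with $P(u,v,0)=u^m$. Since $\overline Z$ is reduced, the discriminant of $P$ has the form $t^k\delta(v,t)$ with $\delta(v,0)\not\equiv0$. It suffices to evaluate $\psi\beta$ at the points $(0,v_0)$ with $\delta(v_0,0)\ne0$, as they fill a nonempty Euclidean open subset of $D$.

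The preimages in $\overline Z$ of small polydiscs around $(v,t)=(v_0,0)$ form a basis of neighborhoods of such a point. Over $t\ne0$ they are unramified coverings with $m$ sheets. The substitution $t=e^\tau$ makes the base contractible. Hence the space in (S1) consists of $m$ contractible sheets, and the value is $m$.
\end{proof}

We now show that higher associated hypersurfaces are Euler discriminants.

\begin{proposition}\label{prop:radon}
Let $V\subsetneq\PP^n$ be irreducible, and let $j=\ell+1-\codim V$. Then
\[
\Delta(R\Eu_V)=(-1)^j\As_\ell(V).
\]
\end{proposition}

\begin{proof}
If $j<0$, then $R\Eu_V$ is supported in codimension at least two, and both sides vanish. Let $j\ge0$ and fix a Whitney stratification of $V$. Choose general linear spaces $A\subset B$ of dimensions $\ell-1$ and $\ell+1$, and let $C=\{L\mid A\subset L\subset B\}$. This is a line in $G$, so it meets every prime divisor. By Kleiman's transversality theorem \cite{Kle74} and $\dim\FF_{\overline S}=\dim G-1$, the following hold for every stratum $S$.
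\begin{enumerate}
\item[(i)] The spaces $A$ and $B$ are transverse to $S$.
\item[(ii)] The scheme $\FF_{\overline S}\cap q^{-1}(C)$ is finite and reduced, and its points $(x,L,H)$ have $x\in S$.
\end{enumerate}
Moreover, $C$ passes through general points of $G$ and of each prime divisor occurring on either side of the claim. It is therefore enough to prove, for any $L\in C$ and general $L'\in C$, that
\begin{equation}\label{eq:jump}
R\Eu_V(L)-R\Eu_V(L')=(-1)^j\,\#\bigl(\FF_V\cap q^{-1}(L)\bigr).
\end{equation}

By (i) and (E1), the variety $W=V\cap B$ has pure dimension $j$, and $\Eu_W=\Eu_V|_W$. Consider the pencil
\[
f\colon\widetilde W=\{(x,K)\in W\times C\mid x\in K\}\longrightarrow C .
\]
By (i), the preimages of the strata form a Whitney stratification of $\widetilde W$. Let $\alpha$ be the pullback of $\Eu_W$, so that $f_*\alpha=R\Eu_V|_C$. View $f$ as a function through a coordinate on $C$ centered at $L$. By (S2), the left side of \eqref{eq:jump} equals
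\begin{equation}\label{eq:defect}
\chi\bigl(f^{-1}(L),\ \alpha-\psi_f\alpha\bigr).
\end{equation}
By (T), only the critical points of $f$ on the strata contribute. These are the pairs $(x,L)$ such that $L$ is not transverse to the stratum of $x$. By (i) they have $x\notin A$, and near such a point $\widetilde W=W$ and $f(x)=\langle A,x\rangle$.

We check that they are stratified Morse points. Since $B$ is transverse to $S$, the map $H\mapsto H\cap B$ identifies the hyperplanes containing $T_xS$ with the hyperplanes of $B$ containing $T_x(S\cap B)$. This is an isomorphism of bundles over $S\cap B$. So the critical scheme of $f$ on $S\cap B$ is $\FF_{\overline S}\cap q^{-1}(C)$, and by (ii) all critical points are nondegenerate.

Next, suppose that $L$ contains a limit of spaces $T_{x_k}(S'\cap B)$, where $x_k\to x\notin S'$. Choose hyperplanes $L_k\to L$ of $B$ containing these spaces, and extend them to hyperplanes $H_k\supset T_{x_k}S'$. A limit point of the flags $(x_k,L_k,H_k)$ lies in $\FF_{\overline{S'}}\cap q^{-1}(C)$ and has $x\notin S'$. This contradicts (ii).

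Thus (E2) applies. The critical points on the open stratum correspond to the points of $\FF_V\cap q^{-1}(L)$, and each contributes $(-1)^j$ to \eqref{eq:defect}. The others contribute $0$. This proves \eqref{eq:jump}.
\end{proof}

\section{Limits of Higher Associated Hypersurfaces}\label{sec:main}

Let $X\subsetneq\PP^n$ be irreducible of dimension $d$, and let $\pi\colon\XX\to\Ab^1$ be its Gr\"obner degeneration with weight $\omega$. The variety $X$ may be singular, and $X_0$ may be reducible or non-reduced. Let $\mathcal S$ be any Whitney stratification of $\XX$ in which $X_0$ is a union of strata, for instance the minimal one. Let $\mathcal S_0$ be the set of strata in $X_0$. Choose points $x_S\in S$, and define integers $m_S$ by the unitriangular system (up to signs)
\begin{equation}\label{eq:system}
\chi(F_{x_S},\Eu_\XX)=\sum_{T\in\mathcal S_0,\ S\subset\overline T}(-1)^{d-\dim T}\,m_T\Eu_{\overline T}(x_S),\qquad S\in\mathcal S_0 .
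\end{equation}
This is Sabbah's system as stated in \cite[Theorem~3.16]{BB}. Here it is only the definition of the $m_S$, and we assume nothing about their geometric meaning.

Write $\ZZ_i(\XX/\Ab^1)$ and $\NN_{\XX/\Ab^1}$ for the closures of the families $\ZZ_i(X_t)$ and $\NN_{X_t}$ over $t\neq0$. The Pl\"ucker coordinates $p_I$ of $L$ are the maximal minors of a matrix with kernel $\hat L$. For $\ell=n-d+i-1$, we put $\omega^{(i)}_I=\sum_{k\in I}\omega_k$, where $|I|=d-i+1$.

\begin{theorem}[{\cite[Theorem~5.2]{BB}}]\label{thm:main}
Let $0\le i\le d$ be such that $\ZZ_i(X)$ is a hypersurface. Then $\ZZ_i(\XX/\Ab^1)$ is the flat Gr\"obner degeneration of $\ZZ_i(X)$ with weight $-\omega^{(i)}$. With $j_S=i-d+\dim S$, its special fiber has the cycle
\[
\bigl[(\ZZ_i(\XX/\Ab^1))_0\bigr]=\sum_{\substack{S\in\mathcal S_0\\ 0\le j_S\le\dim S-\codim(\overline S)^\vee+1}}m_S\,\bigl[\ZZ_{j_S}(\overline S)\bigr].
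\]
\end{theorem}

For $i=d$ this is the limit of the dual hypersurface. The conormal statements of \cite[Proposition~3.3, Theorems~3.11 and~3.16]{BB} come out as a consequence.

\begin{corollary}\label{cor:conormal}
The family $\NN_{\XX/\Ab^1}$ is the Gr\"obner degeneration of $\NN_X$ with weight $(\omega,-\omega)$, and
\[
\bigl[(\NN_{\XX/\Ab^1})_0\bigr]=\sum_{S\in\mathcal S_0}m_S\,[\NN_{\overline S}].
\]
In particular, all $m_S$ are nonnegative. Every component of the limit is the conormal variety of a stratum closure, and the conormal variety of each component of $X_0$ occurs.
\end{corollary}

We prepare the proofs by showing that \eqref{eq:system} holds at all points of $X_0$. The idea that nearby cycles only see the topology of the stratification is a known one, and it also underlies \cite{BMM}.

\begin{lemma}\label{lem:expand}
We have $\psi\Eu_\XX=\sum_{S\in\mathcal S_0}(-1)^{d-\dim S}\,m_S\Eu_{\overline S}$.
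\end{lemma}

\begin{proof}
The two sides agree at the points $x_S$, and the right side is constant on strata by (E1). Also by (E1), the function $\Eu_\XX$ is a combination of the $\one_{\overline T}$ with $T\in\mathcal S$. So it suffices to show that $\psi\one_{\overline T}$ is locally constant on each $S\in\mathcal S_0$.

Take a neighborhood $U\times N$ of a point of $S$, as in (T). In it, $\overline T\setminus X_0$ has the form $U\times N^*$, because it is a union of strata. The equation $\pi=e^\tau$ defines a covering of $U\times N^*$. Since $U$ is contractible, this covering is the product of $U$ with a covering $E\to N^*$. Now compute (S1) at a point $x\in U$, using neighborhoods $U'\times N'$ with $U'$ a ball. The result is $\varinjlim_{N'}H^*(E|_{N'\cap N^*};\mathbb Q)$, which does not depend on $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Projective transformations preserve tangency, so $\ZZ_i(X_t)=g_t\ZZ_i(X)$ for $t\ne0$. If $\hat L$ is the kernel of a matrix $Q$, then $g_t\hat L$ is the kernel of $Qg_t^{-1}$. Hence $g_t$ multiplies $p_I$ by $t^{-\omega^{(i)}_I}$, which proves the first claim.

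For the second, take any $\ell\in\{0,\dots,n-1\}$ and put $i=\ell+1-n+d$. Let $\mathcal D_\ell$ be the closure in $G\times\Ab^1$ of the divisor swept out by the translates $g_t\As_\ell(X)$. By Lemma~\ref{lem:flags}, it is $\ZZ_i(\XX/\Ab^1)$ if $i\geq 0$ and $\ZZ_i(X)$ is a hypersurface, and it is zero otherwise.

Since $\XX\setminus X_0\cong X\times\CC^\times$, property (E1) gives $R\Eu_\XX(g_tL,t)=R\Eu_X(L)$. By Proposition~\ref{prop:radon}, the Euler discriminant of $R\Eu_\XX$ on $G\times\CC^\times$ is therefore the restriction of $(-1)^i\mathcal D_\ell$. We obtain
\begin{align*}
(-1)^i\,[(\mathcal D_\ell)_0]
&=\Delta(\psi R\Eu_\XX)&&\text{by Proposition~\ref{prop:limit},}\\
&=\Delta(R\,\psi\Eu_\XX)&&\text{by \eqref{eq:commute},}\\
&=\sum_{S\in\mathcal S_0}(-1)^{d-\dim S}\,m_S\,\Delta(R\Eu_{\overline S})&&\text{by Lemma~\ref{lem:expand},}\\
&=\sum_{S\in\mathcal S_0}(-1)^{d-\dim S+j_S}\,m_S\As_\ell(\overline S)&&\text{by Proposition~\ref{prop:radon}.}
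\end{align*}
As $d-\dim S+j_S=i$, the signs cancel:
\begin{equation}\label{eq:all}
[(\mathcal D_\ell)_0]=\sum_{S\in\mathcal S_0}m_S\As_\ell(\overline S).
\end{equation}
By Lemma~\ref{lem:flags}, this is the formula in the theorem.
\end{proof}

\begin{example}
In Example~\ref{ex:conic}, let $L_0$ and $L_1$ be the two lines of $X_0$. The weights found there give
\[
\psi\Eu_\XX=\Eu_{L_0}+\Eu_{L_1}-2\Eu_{\{o\}},
\]
so $m_{L_0}=m_{L_1}=1$ and $m_{\{o\}}=2$. For $i=0$ only the lines satisfy \eqref{eq:range}, and the limit is $[L_0]+[L_1]$. For $i=1$ only the point does, and the limit is $2[o^\vee]$. \hfill$\diamond$
\end{example}

It remains to pass from the Grassmannians back to the conormal cycle. The first half of the argument is the classical observation that a limit of conormal varieties is a union of conormal varieties \cite{Kle84,Sab}.

\begin{proof}[Proof of Corollary~\ref{cor:conormal}]
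We have $\NN_{X_t}=g_t\NN_X$, and $g_t$ acts on hyperplanes with weight $-\omega$. This gives the first claim. Put $\NN=\NN_{\XX/\Ab^1}$.

Let $\Lambda$ be a component of $\NN_0$, so $\dim\Lambda=n-1$, and let $Y\subset X_0$ be its image. Choose a divisor over $\Lambda$ in the normalization of $\NN$. Near a general point of this divisor there are coordinates $(u,v)$ with $t=u^k$ for some $k\geq1$. The contact form $\sum_a z_a\,dx_a$, defined by local lifts of $x$ and $H$, vanishes on every $\NN_{X_t}$ with $t\ne0$. So it vanishes on the slices $u=c\neq0$, and by continuity on $u=0$. Hence it vanishes generically on $\Lambda$. By generic smoothness of $\Lambda\to Y$, a general $(x,H)\in\Lambda$ satisfies $T_xY\subset H$. Comparing dimensions gives $\Lambda=\NN_Y$. We can therefore write
\[
[\NN_0]-\sum_{S\in\mathcal S_0}m_S[\NN_{\overline S}]=\sum_Yc_Y[\NN_Y].
\]

Flat pullback and proper pushforward commute with taking the divisor of $t$ \cite[Proposition~1.4 and Lemma~1.7.1]{Ful}. Thus $q_*\rho^*[\NN_0]=[(\mathcal D_\ell)_0]$, and \eqref{eq:all} yields
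\[
\sum_Yc_Y\As_\ell(Y)=0\qquad\text{for every }\ell .
\]
Suppose some $c_Y$ is nonzero. Let $s$ be the largest dimension of such a $Y$, and take $\ell=n-s-1$. By Lemma~\ref{lem:flags}, the terms with $\dim Y<s$ vanish, and those with $\dim Y=s$ are multiples of the Chow hypersurfaces $\ZZ_0(Y)$. These are distinct prime divisors, a contradiction. This proves the formula. Finally, $\NN_0$ maps onto $X_0$, so each component of $X_0$ is the image $Y$ of some $\Lambda$.
\end{proof}

\begin{thebibliography}{BMPS04}\small

\bibitem[BB26]{BB} V.~Borovik and C.~Briand, \emph{Degenerating discriminants}, arXiv:2607.17966.

\bibitem[BLS00]{BLS} J.-P.~Brasselet, L\^e D.~T. and J.~Seade, \emph{Euler obstruction and indices of vector fields}, Topology 39 (2000), 1193--1208.

\bibitem[BMPS04]{BMPS} J.-P.~Brasselet, D.~Massey, A.~J.~Parameswaran and J.~Seade, \emph{Euler obstruction and defects of functions on singular varieties}, J. London Math. Soc. 70 (2004), 59--76; arXiv:math/0302238.

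\bibitem[BS81]{BS} J.-P.~Brasselet and M.-H.~Schwartz, \emph{Sur les classes de Chern d'un ensemble analytique complexe}, Ast\'erisque 82--83 (1981), 93--147.

\bibitem[BMM94]{BMM} J.~Brian\c con, P.~Maisonobe and M.~Merle, \emph{Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom}, Invent. Math. 117 (1994), 531--550.

\bibitem[Dim04]{Dim} A.~Dimca, \emph{Sheaves in Topology}, Springer, 2004.

\bibitem[Eis95]{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem[Ern94]{Ern} L.~Ernstr\"om, \emph{Topological Radon transforms and the local Euler obstruction}, Duke Math. J. 76 (1994), 1--21.

\bibitem[Est13]{Est} A.~Esterov, \emph{The discriminant of a system of equations}, Adv. Math. 245 (2013), 534--572.

\bibitem[Est24]{Est2} A.~Esterov, \emph{Gauss--Bonnet for CSM classes of very affine manifolds, and tropical isotopies}, arXiv:2408.06270.

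\bibitem[FKT26]{FKT} R.~Fernandes, K.~Kudomi and K.~Takeuchi, \emph{Characteristic cycles of real and complex constructible sheaves, revisited}, arXiv:2603.14821.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[GKZ94]{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem[GM88]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem[HY17]{HY} H.~Hu and E.~Yang, \emph{Relative singular support and the semi-continuity of characteristic cycles for \'etale sheaves}, arXiv:1702.06752.

\bibitem[Kle74]{Kle74} S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[Kle84]{Kle84} S.~L.~Kleiman, \emph{About the conormal scheme}, Lecture Notes in Math. 1092, Springer, 1984, 161--197.

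\bibitem[Koh21]{Koh} K.~Kohn, \emph{Coisotropic hypersurfaces in Grassmannians}, J. Symbolic Comput. 103 (2021), 157--177; arXiv:1607.05932.

\bibitem[Mac74]{Mac} R.~MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974), 423--432.

\bibitem[MT08]{MT} Y.~Matsui and K.~Takeuchi, \emph{Topological Radon transforms and their applications}, RIMS K\^oky\^uroku Bessatsu B5 (2008), 225--240.

\bibitem[MS21]{MS} L.~Maxim and J.~Sch\"urmann, \emph{Constructible sheaf complexes in complex geometry and applications}, arXiv:2105.13069.

\bibitem[PP95]{PP} A.~Parusi\'nski and P.~Pragacz, \emph{Chern--Schwartz--MacPherson classes and the Euler characteristic of degeneracy loci and special divisors}, J. Amer. Math. Soc. 8 (1995), 793--817.

\bibitem[Sab85]{Sab} C.~Sabbah, \emph{Quelques remarques sur la g\'eom\'etrie des espaces conormaux}, Ast\'erisque 130 (1985), 161--192.

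\bibitem[Sai17]{Sai} T.~Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. 207 (2017), 597--695.

\bibitem[STV05]{STV} J.~Seade, M.~Tib\u ar and A.~Verjovsky, \emph{Global Euler obstruction and polar invariants}, Math. Ann. 333 (2005), 393--403; arXiv:math/0310431.

\bibitem[Ver81]{Ver} J.-L.~Verdier, \emph{Sp\'ecialisation des classes de Chern}, Ast\'erisque 82--83 (1981), 149--159.

\end{thebibliography}
\end{document}
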